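\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Newton--Okounkov bodies on products of projective spaces]{Infinitesimal Newton--Okounkov bodies on products of projective spaces}
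\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generic infinitesimal Newton--Okounkov bodies of products of projective spaces have as faces the Newton--Okounkov bodies of blow-ups of projective space at very general points. They can therefore be irrational, or fail to be polytopes. Irrational vertices also occur on Grassmannians. At torus fixed points of toric varieties the body is always a rational polytope in dimension at most three, and this fails in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a point $x$ on a complex projective manifold $X$ of dimension $n$, and a big line bundle $L$. The leading Taylor term at $x$ of a section of a power of $L$ is a form on the exceptional divisor $E\simeq\PP^{n-1}$ of the blow-up of $x$. Recording its degree and its successive orders of vanishing along a very general linear flag in $E$ produces a convex body
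\[
\Delta_x(L)\ \subseteq\ \RR^n_+,
\]
the \emph{generic infinitesimal Newton--Okounkov body (iNObody)} of Lazarsfeld and Musta\c t\u a \cite{LM09}. Unlike the Newton--Okounkov bodies (NObodies) attached to arbitrary flags in \cite{LM09,KK12}, it involves no choices. It encodes the volume of $L$, the Seshadri constant at $x$ (\cite{KL17}), and the infinitesimal successive minima (\cite{FL25gen}).

Few of these bodies are known. For box products on a product of curves, Fulger and Lozovanu \cite{FL25} found a simplex when all degrees are one, and explicit polytopes for all degrees when $n\leq 3$. Arbitrary degrees are studied further in \cite{Lu26}. The method of \cite{FL25} is toric. That paper asks for the generic iNObodies of all toric varieties, in particular at fixed points, and for an algorithm that converts a moment polytope into the polytope attached to a general linear flag; see its introduction and its Problems 6.3 and 6.4.

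In this paper we show that the answer changes in nature once the factors have dimension at least two. The body then contains the asymptotic interpolation problem at very general points.

\begin{theorem}\label{thm:main}
Let $d,r\geq 2$ and $n=dr$. Let $X=(\PP^d)^r$ be polarized by $L=\cO(a_1,\ldots,a_r)$ with all $a_i>0$, and put $a=a_1+\ldots+a_r$. Let $S$ be the blow-up of $\PP^d$ at $r$ very general points, with hyperplane class $H$ and exceptional divisors $E_i$, and let $Z_\bullet$ be the pullback to $S$ of a fixed linear flag. Then for all $x\in X$ and $0<t\leq a$,
\[
\Delta_x(L)\cap\{\nu_1=t,\ \nu_2=\ldots=\nu_{n-d}=0\}\ =\ \Delta_{Z_\bullet}\Bigl(tH-\sum_{i=1}^r\max\{t-a+a_i,0\}E_i\Bigr),
\]
where the left side is read in the last $d$ coordinates.
\end{theorem}

The slices with $t=a$ are faces of $\Delta_x(L)$, and they already determine the whole volume function of $S$ (Remark \ref{rem:volume}). So a formula for the generic iNObodies of $(\PP^2)^r$ would compute the Mori cone of the plane blown up at $r$ very general points. For $r\geq10$ this cone is predicted by the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture, which is open.

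Although $X$ is rigid, the flag has moduli, and these are the source of the very general points. The tangent cones of very singular divisors in $|L|$ are singular along $r$ linear subspaces of codimension $d$ in $E$. The $d$-dimensional member of the flag meets these subspaces in $r$ points, and every general configuration arises this way. Following the multiplicities down the flag gives one inclusion. For the other we show that the tangent cones cut out a complete linear series on $S$, using products of linear forms.

The next theorem draws explicit conclusions. Parts (1) and (3) use the recent proof of Nagata's conjecture and of its higher dimensional version \cite{OAI26a,OAI26b,Ito26}. Part (2) does not.

\begin{theorem}\label{thm:homogeneous}
Let $x$ be any point of the homogeneous variety $X$ below.
\begin{enumerate}
\item Let $X=(\PP^d)^r$ with $d\geq2$ and $r\geq 3^d$, and let $L=\cO(1,\ldots,1)$. Then the point
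\[
(r,0,\ldots,0,\ r-\sqrt[d]{r},\ 0,\ldots,0),
\]
whose second nonzero entry is in position $dr-d+1$, is an extreme point of $\Delta_x(L)$.
\smallskip
\item Let $X=(\PP^2)^{10}$ and $L=\cO(2,\ldots,2,1)$. Then $\Delta_x(L)$ is not a polytope. Moreover, the linear flags whose iNObody differs from $\Delta_x(L)$ are Zariski dense in the flag manifold.
\smallskip
\item Let $X=\Gr(k,2k+1)$ with $k\geq4$, and let $L$ be the Pl\"ucker line bundle. Then
\[
\Bigl(k,0,\ldots,0,\ k-\sqrt{k(k+1)/2},\ 0\Bigr)
\]
is an extreme point of $\Delta_x(L)$.
\end{enumerate}
\end{theorem}

The varieties in (1) and (2) are toric, and we may take $x$ to be a fixed point. So no algorithm of the kind sought in \cite{FL25} can always return a polytope. We determine the dimensions where one exists.

\begin{theorem}\label{thm:toric}
Let $x$ denote a torus fixed point of a smooth projective toric variety $X$ of dimension $n$.
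\begin{enumerate}
\item If $n\leq3$, then for every big line bundle $L$ the body $\Delta_x(L)$ is a rational polytope, given explicitly by Proposition \ref{prop:small}.
\smallskip
\item For every $n\geq4$ there are $X$, $x$, and a big and globally generated $L$ such that $\Delta_x(L)$ is not a polytope. There is also a composition of toric blow-ups of $\PP^{n-1}$ whose global NObody with respect to a very general linear flag is not a polyhedral cone.
\end{enumerate}
\end{theorem}

NObodies that are not polytopes first appeared in \cite[\S6.3]{LM09}, and \cite{KLM12} found them on Mori dream spaces, including $\PP^2\times\PP^2$, by choosing suitable flags. Irrational generic iNObodies also arise from the irrational Seshadri constants that are now known, e.g., from \cite{Rol26}. In Theorem \ref{thm:homogeneous} the flag is not chosen, and the Seshadri constants and widths are integers. Our examples in small dimension draw on the work of Gonz\'alez-Anaya, Gonz\'alez and Karu \cite{GK16,GGK23} and of Castravet, Laface, Tevelev and Ugaglia \cite{CLTU23} on blown-up toric surfaces. The last assertion of Theorem \ref{thm:homogeneous}(2) is related in spirit to the failure of openness of nefness for $\RR$-divisors in \cite{Les14}. We stress that Theorem \ref{thm:main} describes a face of $\Delta_x(L)$ and not the entire body, and that we prove no new case of the SHGH conjecture.

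Section 2 fixes notation and lists the results that we quote. In Section 3 we prove Theorem \ref{thm:main}. Section 4 contains the proof of Theorem \ref{thm:toric}, and Section 5 that of Theorem \ref{thm:homogeneous}. Section 6 collects some questions.

\section{Background on (i)NObodies}

\subsection{NObodies}
Let $S$ be a projective manifold of dimension $d$ with an admissible flag $Z_\bullet$, and let $D$ be a big divisor. The body $\Delta_{Z_\bullet}(D)\subseteq\RR^d_+$ is the closure of the set of valuation vectors of effective $\QQ$-divisors that are $\QQ$-linearly equivalent to $D$. We use the following facts from \cite{LM09}.
\begin{enumerate}
\item[(i)] The Euclidean volume of $\Delta_{Z_\bullet}(D)$ is $\vol(D)/d!$.
\item[(ii)] There is a closed convex cone in $N^1(S)_\RR\times\RR^d$, the \emph{global NObody}, whose fiber over each big class is its NObody. This defines the body of a big real class.
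\item[(iii)] The maximum of the first coordinate on $\Delta_{Z_\bullet}(D)$ is the largest $s$ such that $D-sZ_1$ is pseudoeffective.
\end{enumerate}

We will also use the following form of Nagata's conjecture. It is due to OpenAI \cite{OAI26a,OAI26b}, and the explicit bound is in \cite[Theorem 1.1]{Ito26}.

\begin{theorem}\label{thm:nagata}
If $d\geq2$ and $r\geq3^d$, then $\sqrt[d]{r}\,H-\sum_iE_i$ is nef on the blow-up of $\PP^d$ at $r$ very general points.
\end{theorem}

\subsection{iNObodies}\label{ss:inob}
Let $Y_\bullet:E=Y_1\supset Y_2\supset\ldots\supset Y_n$ be a linear flag, with $Y_j\simeq\PP^{n-j}$, and let $\ell_j$ be an equation of $Y_j$ in $Y_{j-1}$. Given a nonzero section of $mL$, let $f_1$ be its leading form at $x$, and let $\nu_1=\deg f_1$. For $j\geq 2$, let $\nu_j$ be the largest power of $\ell_j$ dividing $f_{j-1}$, and put
\[
f_j=\bigl(f_{j-1}/\ell_j^{\nu_j}\bigr)\big|_{Y_j}.
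\]
This is a nonzero form of degree $\nu_1-\nu_2-\ldots-\nu_j$. The iNObody $\Delta_{Y_\bullet}(L)$ is the closure of the set of all vectors $(\nu_1,\ldots,\nu_n)/m$. It is the same for all very general $Y_\bullet$ by \cite[\S5]{LM09}, and its common value is $\Delta_x(L)$.

In all our examples $x$ is the origin of a chart $\CC^n\subset X$ on which $H^0(X,mL)$ is a space of polynomials spanned by homogeneous ones. The leading forms are then just the nonzero homogeneous sections. If $x$ is a fixed point of a smooth toric variety, this space is spanned by the monomials with exponent in $mP$, where $P\subseteq\RR^n_+$ is the polytope of $L$; see \cite{Ful93}. For a vector $\alpha$ we write $|\alpha|$ for the sum of its coordinates.

\section{Faces via multiplicity bounds and products of linear forms}

We identify a face of the iNObody by proving two inclusions. The upper bound holds on any $X$, and we will use it again for Grassmannians. Fix $1\leq d\leq n-1$, so that $Y_{n-d}\simeq\PP^d$.

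\begin{lemma}\label{lem:descent}
Let $\Sigma\subset E$ be closed of pure codimension $d$, and assume that $\Sigma\cap Y_{n-d}$ is finite. If $f_1$ has multiplicity at least $\mu$ at every point of $\Sigma$, then $f_{n-d}$ has multiplicity at least $\mu$ at every point of $\Sigma\cap Y_{n-d}$.
\end{lemma}

\begin{proof}
Let $j<n-d$. Each component of $\Sigma\cap Y_j$ has dimension at least $n-j-d$. None is contained in $Y_{j+1}$, since it would then meet $Y_{n-d}$ in positive dimension. Suppose that $f_j$ has multiplicity at least $\mu$ at all points of $\Sigma\cap Y_j$. Then so does $f_j/\ell_{j+1}^{\nu_{j+1}}$, first on the dense subset $(\Sigma\cap Y_j)\setminus Y_{j+1}$, and then everywhere by semicontinuity. Restricting to $Y_{j+1}$ does not lower multiplicities. Conclude by induction on $j$.
\end{proof}

Given distinct points $p_1,\ldots,p_r\in Y_{n-d}\setminus Y_{n-d+1}$, let $S$ be the blow-up of $Y_{n-d}$ at these points. The rest of the flag lifts to a flag $Z_\bullet$ on $S$ which is disjoint from the exceptional divisors $E_i$.

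\begin{proposition}\label{prop:upper}
Suppose that each $p_i$ lies on a set $\Sigma_i$ as in Lemma \ref{lem:descent}. Suppose also that there are integers $c_i$ such that, for every nonzero section of every $mL$, the form $f_1$ has multiplicity at least $\nu_1-mc_i$ at all points of $\Sigma_i$. Put
\[
D_t=tH-\sum\nolimits_{i}\max\{t-c_i,0\}E_i.
\]
If $(t,\nu_2,\ldots,\nu_n)\in\Delta_{Y_\bullet}(L)$ and $D_t$ is big, then $(\nu_{n-d+1},\ldots,\nu_n)\in\Delta_{Z_\bullet}(D_t)$.
\end{proposition}

\begin{proof}
Consider first a section of $mL$ with valuation $(\nu_1,\ldots,\nu_n)$. Multiply $f_{n-d}$ by a power of a linear form that does not vanish at $Y_n$, so as to raise its degree to $\nu_1$. By Lemma \ref{lem:descent}, the product defines a section of $mD_{\nu_1/m}$. Its valuation along $Z_\bullet$ is $(\nu_{n-d+1},\ldots,\nu_n)$. An arbitrary point of $\Delta_{Y_\bullet}(L)$ is a limit of normalized valuation vectors. The claim follows because $D_t$ is continuous in $t$, bigness is open, and the global NObody of $S$ is closed.
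\end{proof}

The lower bound comes from an exact description of certain spans of products of linear forms.

\begin{lemma}\label{lem:span}
Let $p_1,\ldots,p_r\in\PP^d$ be distinct. Let $V$ be the space of linear forms, and $V_i\subset V$ the subspace of those that vanish at $p_i$. For $\mathbf a\in\ZZ_{\geq0}^r$ and an integer $0\leq t\leq|\mathbf a|$, put
\[
U(\mathbf a,t)=\sum_{0\leq b_i\leq a_i,\ |\mathbf b|=t}V_1^{b_1}\cdots V_r^{b_r}.
\]
Then $U(\mathbf a,t)$ is the space of all forms of degree $t$ that have multiplicity at least $\mu_i=\max\{t-|\mathbf a|+a_i,0\}$ at $p_i$ for every $i$.
\end{lemma}

\begin{proof}
Put $u=|\mathbf a|-t$. Suppose first that $a_i\leq u$ for all $i$. We show that $U(\mathbf a,t)=V^t$ by induction on $t$, the case $t=0$ being clear. If $t>0$, then $|\mathbf a|>u$, so at least two entries $a_i,a_j$ are positive. Lowering one of them and $t$ by one does not change $u$. Since $V_i+V_j=V$, we get
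\[
U(\mathbf a,t)\ \supseteq\ V_i\cdot U(\mathbf a-\mathbf e_i,t-1)+V_j\cdot U(\mathbf a-\mathbf e_j,t-1)\ =\ V^t.
\]

In general $\mu_i=\max\{a_i-u,0\}$, and every $\mathbf b$ in the sum satisfies $b_i\geq\mu_i$. In particular $t\geq|\mu|$. The pair $(\mathbf a-\mu,t-|\mu|)$ falls under the first case, so
\[
U(\mathbf a,t)=V_1^{\mu_1}\cdots V_r^{\mu_r}\cdot V^{t-|\mu|}.
\]
This is the degree $t$ part of $\prod_iI_{p_i}^{\mu_i}$. By \cite[Lemma 3.2]{CH03}, ideals $J_1,\ldots,J_k$ generated by linear forms satisfy
\[
J_1\cdots J_k=\bigcap_{\varnothing\neq A\subseteq\{1,\ldots,k\}}\Bigl(\sum_{j\in A}J_j\Bigr)^{\#A}.
\]
Hence $\prod_iI_{p_i}^{\mu_i}$ and $\bigcap_iI_{p_i}^{\mu_i}$ agree in all degrees $t\geq|\mu|$.
\end{proof}

Now let $X=(\PP^d)^r$ and $L$ be as in Theorem \ref{thm:main}. Take $x$ to be the origin of $(\CC^d)^r$, so that the coordinates come in $r$ blocks. The sections of $mL$ are the polynomials of degree at most $ma_i$ in the $i$-th block, for each $i$. Let $\Sigma_i\subset E$ be the linear subspace where the $i$-th block vanishes. Call a flag \emph{transverse} if each $\Sigma_i\cap Y_{n-d}$ is a single point $p_i$, and these points are distinct and lie outside $Y_{n-d+1}$.

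\begin{proposition}\label{prop:face}
Let $Y_\bullet$ be transverse, let $0<t\leq a$, and put $D_t=tH-\sum_i\max\{t-a+a_i,0\}E_i$. Then $D_t$ is big, and
\[
\Delta_{Y_\bullet}(L)\cap\{\nu_1=t,\ \nu_2=\ldots=\nu_{n-d}=0\}=\Delta_{Z_\bullet}(D_t).
\]
\end{proposition}

\begin{proof}
The class $D_a=\sum_ia_i(H-E_i)$ is nef, and $D_a^d=a^d-\sum_ia_i^d>0$. Since $\max\{t-a+a_i,0\}\leq ta_i/a$, the class $D_t-\frac taD_a$ is effective. Thus $D_t$ is big.

A monomial of degree $\nu_1$ in $H^0(X,mL)$ has degree at least $\nu_1-m(a-a_i)$ in the $i$-th block. Proposition \ref{prop:upper} with $c_i=a-a_i$ gives the inclusion ``$\subseteq$''.

The $i$-th block restricts on $Y_{n-d}$ to a basis of $V_i$. So when $mt$ is an integer, the homogeneous sections of $mL$ of degree $mt$ restrict onto $U(m\mathbf a,mt)$. By Lemma \ref{lem:span} this space is $H^0(S,mD_t)$. A section with nonzero restriction has $\nu_2=\ldots=\nu_{n-d}=0$, and we obtain ``$\supseteq$'' for rational $t$. The bodies $\Delta_{Z_\bullet}(D_t)$ vary continuously, being the fibers of the global NObody over big classes, and $\Delta_{Y_\bullet}(L)$ is closed. The inclusion therefore holds for all $t$.
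\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Parametrize linear flags by $\mathrm{GL}_n$, letting $Y_j$ be spanned by the first $n-j+1$ columns. The first $d+1$ columns identify $Y_{n-d}$ with $\PP^d$, carrying its standard flag. We get a rational map
\begin{equation}\label{eq:dominant}
\mathrm{GL}_n\dashrightarrow(\PP^d)^r,\qquad Y_\bullet\longmapsto(p_1,\ldots,p_r).
\end{equation}
It is dominant. Indeed, given distinct points off the standard hyperplane, choose a basis of each $V_i$. These $n$ linear forms are the rows of an $n\times(d+1)$ matrix of rank $d+1$, and any invertible completion of it gives a transverse flag with the prescribed points. So a very general flag yields very general points, and Proposition \ref{prop:face} applies.
\end{proof}

\begin{remark}\label{rem:volume}
Let $0\leq e\leq a$. The sections of $mD_a$ that vanish to order at least $m(a-e)$ along $Z_1$ correspond to the sections of $m(eH-\sum_ia_iE_i)$. Therefore
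\[
\vol\Bigl(eH-\sum\nolimits_ia_iE_i\Bigr)=d!\cdot\vol_{\RR^d}\Bigl(\Delta_x(L)\cap\{\nu_1=a,\ \nu_2=\ldots=\nu_{n-d}=0,\ \nu_{n-d+1}\geq a-e\}\Bigr).
\]
For $e\geq a$ the class is nef, and a negative $a_i$ can be replaced by $0$ without changing the volume. By homogeneity and continuity, the generic iNObodies of $(\PP^d)^r$ determine the volume function of $S$, and hence its pseudoeffective cone.
\end{remark}

\section{Toric varieties of small dimension}

Let $x$ be a fixed point of a smooth projective toric variety, and let $P\subseteq\RR^n_+$ be the polytope of a big line bundle $L$, placed as in \S\ref{ss:inob}. When $n=1$ we have $\Delta_x(L)=P$. For $s\geq0$ put
\[
P_{t,s}=\{\alpha\in\RR^n\ \mid\ |\alpha|=t-s,\ \ \alpha+s\mathbf e_i\in P\text{ for all }i\}.
\]
When this set is nonempty, put
\[
w(t,s)=t-s-\sum_{i=1}^n\ \min_{\alpha\in P_{t,s}}\alpha_i.
\]

\begin{proposition}\label{prop:small}
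If $n=2$, then $\Delta_x(L)=\{(t,u)\mid P_{t,0}\neq\varnothing,\ 0\leq u\leq w(t,0)\}$. If $n=3$, then
\[
\Delta_x(L)=\{(t,s,u)\ \mid\ s\geq0,\ P_{t,s}\neq\varnothing,\ 0\leq u\leq w(t,s)\}.
\]
Both sets are rational polytopes.
\end{proposition}

\begin{proof}
Let $n=3$ and call the right side $Q$. It is the projection of the rational polytope of all tuples $(t,s,u,\alpha^1,\alpha^2,\alpha^3)$ with $s\geq0$, $\alpha^i\in P_{t,s}$ and $0\leq u\leq t-s-\sum_i\alpha^i_i$.

Consider a section of $mL$ with valuation $m(t,s,u)$, and write $f_1=\ell_2^{ms}g$. The Newton polygon of $\ell_2$ is the triangle $\sigma$ with vertices $\mathbf e_1,\mathbf e_2,\mathbf e_3$. Newton polygons add under multiplication, so the exponents of $g$ lie in $mP_{t,s}$. Thus $g$ is a monomial times a form of degree at most $m\,w(t,s)$. The monomial does not vanish at the general point $Y_3$, so $u\leq w(t,s)$. This proves $\Delta_x(L)\subseteq Q$.

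For fixed $t$, the polygons $P_{t,s}$ are the inner parallel bodies of $P_{t,0}$ with respect to $\sigma$. Their lattice area decreases to zero, at the rate of twice the mixed area of $P_{t,s}$ and $\sigma$; see \cite[\S7.5]{Sch14}. Computing this mixed area from the three edges of $\sigma$ shows that the rate is $w(t,s)$. Integrating in $s$ and $t$ gives $\vol Q=\vol P=\vol\Delta_x(L)$, and so the two convex bodies are equal.

For $n=2$, the form $f_1$ is a monomial times a form of degree at most $m\,w(t,0)$, and $w(t,0)$ is the lattice length of $P_{t,0}$. The same comparison of volumes applies.
\end{proof}

Our examples that are not polytopes all come from the next lemma. It is a quantitative variant of the criterion for non-polyhedrality used in \cite[\S2]{CLTU23}.

\begin{lemma}\label{lem:tangent}
Let $S\to\PP^2$ be a birational morphism from a smooth projective surface, and let $H$ be the pullback of a line. Let $C\neq0$ be an effective nef $\QQ$-divisor with $C^2=0$ and Iitaka dimension $0$. Let $R$ be an exceptional curve disjoint from the support of $C$. Put
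\[
\varphi(\varepsilon)=\min\{c\ \mid\ cH+(1+\varepsilon)C-\varepsilon R\text{ is pseudoeffective}\}.
\]
Then there is a constant $\kappa$ with $0<\varphi(\varepsilon)\leq\kappa\varepsilon^2$ for all $\varepsilon>0$. In particular, the convex function $\varphi$ is not affine on any interval $(0,\varepsilon_0)$.
\end{lemma}

\begin{proof}
The Hodge index theorem gives $H\cdot C>0$. Put $\kappa=-R^2/(2H\cdot C)$. For $c=\kappa\varepsilon^2$ the class in the definition of $\varphi$ has positive square and positive intersection with $H$, so it is big. This proves the upper bound. Intersecting with $C$ shows that $\varphi\geq0$.

Suppose that $\varphi(\varepsilon)=0$ for some $\varepsilon>0$. Then $C-\delta R$ is pseudoeffective for some rational $\delta>0$. Let $M+N$ be its Zariski decomposition, with $M$ nef and $N$ effective. Since $C\cdot(M+N)=0$ and $C$ is nef, we have $C\cdot M=0$. By the Hodge index theorem, $M\equiv\lambda C$ with $\lambda\in\QQ$. Then
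\[
N+\delta R\equiv(1-\lambda)C,
\]
and $\lambda<1$ because the left side is effective and nonzero. As $S$ is rational, a multiple of $C$ is linearly equivalent to an effective divisor that contains $R$. This contradicts the assumption on the Iitaka dimension.
\end{proof}

For $n=4$ a general plane in $E$ meets the toric boundary in four lines, and this configuration has no moduli. So the curve $C$ cannot come from general points. We take it from a blown-up toric surface instead. Curves of the following kind appear in \cite{GGK23}, and the argument with an auxiliary polynomial is that of \cite{GK16}.

Let $T$ be the triangle with vertices $(0,0)$, $(1,3)$ and $(11/3,2)$. Let $X_T$ be its toric surface, with torus coordinates $(\xi,\eta)$, and let $S_0$ be the blow-up of $X_T$ at $(1,1)$. Let $F\subset S_0$ be the strict transform of the closure of $\{\xi=1\}$. It passes through the fixed points that correspond to the first two vertices, and not through the third.

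\begin{lemma}\label{lem:triangle}
The curve $F$ is nef, $F^2=0$, and its Iitaka dimension is $0$.
\end{lemma}

\begin{proof}
Let $A$ be the ample $\QQ$-divisor defined by $T$, and let $G\subset S_0$ be the exceptional curve. We have $A^2=9$. The degree of $A$ on the closure of $\{\xi=1\}$ is the height of $T$, which is $3$. Since $X_T$ is $\QQ$-factorial of Picard number one, $F\sim_\QQ\frac13A-G$. So $F^2=0$, and $F$ is nef because it is irreducible.

Suppose that a multiple of $F$ moves. Then some positive multiple of $F$ is linearly equivalent to an effective divisor that does not contain $F$, and that is therefore disjoint from $F$. So for some $m$ divisible by $3$ there is a Laurent polynomial $\sum c_{ij}\xi^i\eta^j$ with exponents in $mT$, with multiplicity at least $3m$ at $(1,1)$, and with $c_{00}\neq0$. Applying the operators $\xi\partial_\xi$ and $\eta\partial_\eta$ shows that
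\[
\sum c_{ij}\,q(i,j)=0\qquad\text{for every polynomial $q$ of degree at most }3m-1.
\]
Each of the rows $j=0$, $j=1$ and $j=3m$ of $mT$ contains a single lattice point. These points are $(0,0)$, $(1,1)$ and $(m,3m)$, and they are not collinear. Let $q$ be the product of $\prod_{h=2}^{3m-1}(j-h)$ with an equation of the line through the last two. It has degree $3m-1$, and it vanishes at all lattice points of $mT$ except the origin. Hence $c_{00}=0$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:toric}}]
Part (1) follows from Proposition \ref{prop:small}. We prove (2) in three steps.
\smallskip

\emph{Step 1: a surface obtained from four lines.}
Let $\Pi\subset\PP^3$ be the plane $z_1+z_2=z_3+z_4$. We call the six points $\Pi\cap\{z_i=z_j=0\}$ its \emph{nodes}. Consider the monomial map
\[
\PP^3\dashrightarrow X_T,\qquad(\xi,\eta)=(z_4/z_2,\ z_1/z_3).
\]
On $\Pi$ we have $z_3(\eta-1)=z_2(\xi-1)$. So the map is birational on $\Pi$, and it contracts the line $\{z_1=z_3,\ z_2=z_4\}$ to the point $(1,1)$. Resolve the monomial map by a sequence of toric blow-ups of $\PP^3$ that begins with the blow-up of the line $z_1=z_2=0$, and let $S$ be the preimage of $\Pi$.

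Write $\{i,j,h,h'\}=\{1,2,3,4\}$. Over the chart $z_hz_{h'}\neq0$, the resolution is the product of $\CC^*$ with a toric blow-up of the plane with coordinates $z_i/z_h$, $z_j/z_h$. The equation of $\Pi$ solves for the coordinate on $\CC^*$. These charts cover $\Pi$, so $S$ is smooth, and each exceptional curve $R_k$ of $S\to\Pi$ lies over a node $z_i=z_j=0$. Moreover $\ord_{R_k}$ is a monomial valuation in $z_i,z_j$. Let $u_k\in\ZZ^n_{\geq0}$ be its weight vector, which has positive entries in positions $i,j$ and zeros elsewhere.

The birational morphism $S\to X_T$ contracts a curve to the smooth point $(1,1)$, so it factors through $S_0$. Let $C$ be the pullback of $F$. Let $R=R_1$ be the curve that comes from the first blow-up. Then $\ord_R\xi=-1$ and $\ord_R\eta=1$. The function $(i,j)\mapsto-i+j$ attains its minimum on $T$ only at $(11/3,2)$. So $R$ maps to the fixed point of that vertex, and is disjoint from the support of $C$. By Lemma \ref{lem:triangle}, the hypotheses of Lemma \ref{lem:tangent} hold.

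Write $C\equiv c_0H-\sum_k\beta_kR_k$. We have $\beta_k\geq0$ since $C$ is nef. Put
\[
\mu_1(\varepsilon)=(1+\varepsilon)\beta_1+\varepsilon,\qquad\mu_k(\varepsilon)=(1+\varepsilon)\beta_k\quad(k\neq1).
\]
For $\varepsilon\geq0$, the least $c$ such that $cH-\sum_k\mu_k(\varepsilon)R_k$ is pseudoeffective is
\[
\psi(\varepsilon)=(1+\varepsilon)c_0+\varphi(\varepsilon).
\]

\emph{Step 2: the polytope.}
Let $B$ be the homogeneous coordinate ring of $\Pi$, with irrelevant ideal $\mathfrak m$, and let $I_p\subset B$ be the ideal of a node $p$. Put $J_p=\prod_{q\neq p}I_q$. The six ideals $J_p$ have no common zero on $\Pi$, so $\mathfrak m^b\subseteq\sum_pJ_p$ for some $b\geq1$. By the pigeonhole principle,
\begin{equation}\label{eq:pigeon}
\mathfrak m^{6be}\subseteq\sum\nolimits_pJ_p^{\,e}\qquad\text{for all }e\geq1.
\end{equation}
Choose integers $N\geq\max_k\mu_k(1)$ and $t_0>6bN+1+\max_{[0,1]}\psi$. Define
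\[
P=\bigl\{\alpha\in\RR^n_+\ \mid\ |\alpha|\leq t_0+1,\ \ \langle u_k,\alpha\rangle\geq\mu_k(|\alpha|-t_0)\text{ for all }k\bigr\}.
\]
This is a rational polytope. The inequalities indexed by $k$ are vacuous when $|\alpha|\leq t_0-1$, so the origin is a smooth vertex. Let $X$ be a projective toric resolution of the toric variety of $P$ that is an isomorphism near the corresponding fixed point $x$. Let $L$ be the pullback of the $\QQ$-divisor defined by $P$. A multiple of $L$ is a big and globally generated line bundle, and passing to it only rescales $\Delta_x(L)$.
\smallskip

\emph{Step 3: a projection of the body.}
Take a very general flag $Y_\bullet$. On the plane $Y_{n-2}$ the coordinates $z_1,\ldots,z_4$ satisfy a single linear relation, and all its coefficients are nonzero. After acting by the torus, these coordinates identify $Y_{n-2}$ with $\Pi$. We claim that for $0<\varepsilon<1$ and $t=t_0+\varepsilon$,
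\begin{equation}\label{eq:claim}
\max\{\nu_{n-1}\ \mid\ \nu\in\Delta_x(L),\ \nu_1=t\}=t-\psi(\varepsilon).
\end{equation}
For a polytope the left side would be piecewise linear with finitely many pieces. So by Lemma \ref{lem:tangent}, the claim shows that $\Delta_x(L)$ is not a polytope.

Fix $m$ and $t$ with $mt$ an integer. For a node $p=\{z_i=z_j=0\}$, let $\mathfrak a_p$ be the ideal generated by the monomials $z^\alpha$ in $z_i,z_j$ such that $\langle u_k,\alpha\rangle\geq m\mu_k(\varepsilon)$ for all $R_k$ over $p$. It contains $(z_i,z_j)^{mN}$. A form of degree $mt$ is a section of $mL$ exactly when it lies in every $\mathfrak a_p$. Likewise, a form $g\in B$ lies in every $\mathfrak a_pB$ exactly when $\ord_{R_k}g\geq m\mu_k(\varepsilon)$ for all $k$.

In the coordinate ring of $Y_h$, for $h\leq n-2$, the extension of $\mathfrak a_p$ is either the unit ideal or primary to $(z_i,z_j)$, and $\ell_{h+1}\notin(z_i,z_j)$. So membership in $\mathfrak a_p$ survives each division and restriction. For a section of $mL$ with $\nu_1=mt$, the form $f_{n-2}/\ell_{n-1}^{\nu_{n-1}}$ therefore lies in every $\mathfrak a_pB$. Its degree is at most $mt-\nu_{n-1}$, and at least $m\psi(\varepsilon)$ by the definition of $\psi$. Since $\psi$ is continuous on $(0,1)$, this proves ``$\leq$'' in \eqref{eq:claim}.

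Conversely, let $\varepsilon$ and $c$ be rational with $\psi(\varepsilon)<c<\psi(\varepsilon)+1$. Then $cH-\sum_k\mu_k(\varepsilon)R_k$ is big. For sufficiently divisible $m$ there is thus a nonzero $g\in\bigcap_p\mathfrak a_pB$ of degree $mc$. Since $I_q^{mN}\subseteq\mathfrak a_qB$, we have
\[
g\cdot J_p^{mN}\subseteq\Bigl(\prod\nolimits_q\mathfrak a_q\Bigr)B\qquad\text{for every }p.
\]
Now $t-c\geq6bN$, so \eqref{eq:pigeon} shows that $g\cdot\ell_{n-1}^{m(t-c)}$ lies in $(\prod_q\mathfrak a_q)B$. It is therefore the restriction of a form of degree $mt$ in $\prod_q\mathfrak a_q$. That form is a section of $mL$ with $\nu_1=mt$ and $\nu_{n-1}\geq m(t-c)$. Letting $c$ tend to $\psi(\varepsilon)$ proves ``$\geq$'' for rational $\varepsilon$, and then for all $\varepsilon$ because the body is compact.

Finally, take a composition of toric blow-ups of $\PP^{n-1}$ on which every weight $u_k$ defines a divisor $F_k$. The classes $tH-\sum_k\mu_k(t-t_0)F_k$, for $t_0\leq t\leq t_0+1$, form a segment. They are big, since $P$ contains a neighborhood of $(t/4,t/4,t/4,t/4,0,\ldots,0)$ in the simplex $\{\alpha\in\RR^n_+\mid|\alpha|=t\}$. The sections of their multiples are the homogeneous sections of $mL$ of degree $mt$. The two estimates above show that, for rational $\varepsilon\in(0,1)$, the next to last coordinate has maximum $t-\psi(\varepsilon)$ on their NObodies. So the global NObody is not polyhedral.
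\end{proof}

\section{Products of projective spaces and Grassmannians}

Here we prove Theorem \ref{thm:homogeneous}. We first translate Theorem \ref{thm:nagata} into convex geometry.

\begin{lemma}\label{lem:truncated}
Let $S$ and $Z_\bullet$ be as in Theorem \ref{thm:main}, with $r\geq3^d$. If $\mu\geq0$ and $t>\mu\sqrt[d]r$, then
\[
\Delta_{Z_\bullet}\Bigl(tH-\mu\sum\nolimits_iE_i\Bigr)=\bigl\{y\in\RR^d_+\ \mid\ |y|\leq t,\ \ y_1\leq t-\mu\sqrt[d]r\bigr\}.
\]
\end{lemma}

\begin{proof}
The bound $|y|\leq t$ holds for every effective divisor of degree $t$ on $\PP^d$. The class $\mu(\sqrt[d]r\,H-\sum_iE_i)$ is nef with top self-intersection zero, so it is not big. As $H$ is big, $cH-\mu\sum_iE_i$ is not pseudoeffective for $c<\mu\sqrt[d]r$. This gives the bound on $y_1$. The class $tH-\mu\sum_iE_i$ is nef, so both convex bodies have volume $(t^d-r\mu^d)/d!$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:homogeneous}}]
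(1) The coordinates are nonnegative on $\Delta_x(L)$, so $\nu_2=\ldots=\nu_{n-d}=0$ cuts out a face. By Theorem \ref{thm:main} and Lemma \ref{lem:truncated}, this face is the polytope
\[
\bigl\{(t,y)\in\RR_+\times\RR^d_+\ \mid\ |y|\leq t\leq r,\ \ y_1\leq t-(t-r+1)\sqrt[d]r\bigr\}.
\]
The point in the statement is one of its vertices.
\smallskip

(2) Here $n=20$ and $a=19$. Consider a transverse flag such that $p_1,\ldots,p_9$ lie on a smooth cubic that misses $p_{10}$. Let $C\equiv3H-\sum_{i\leq9}E_i$ be the strict transform of the cubic. For $0\leq\varepsilon\leq1$ we have
\[
D_{18+\varepsilon}=(15-2\varepsilon)H+(1+\varepsilon)C-\varepsilon E_{10}.
\]
Define $\varphi$ by the formula in Lemma \ref{lem:tangent}, with $R=E_{10}$. By Proposition \ref{prop:face},
\begin{equation}\label{eq:ten}
\max\{\nu_{19}\ \mid\ \nu\in\Delta_{Y_\bullet}(L),\ \nu_1=18+\varepsilon,\ \nu_2=\ldots=\nu_{18}=0\}=15-2\varepsilon-\varphi(\varepsilon).
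\end{equation}
The line bundle $\cO_C(C)$ has degree zero. Consider the sequences
\[
0\to\cO_S((j-1)C)\to\cO_S(jC)\to\cO_C(jC)\to0.
\]
If $\cO_C(C)$ is not torsion, they give $h^0(S,jC)=1$ for all $j\geq0$. If it has finite order $k$, they give $h^0(S,kC)=2$.

For a very general flag we are in the first case. Then Lemma \ref{lem:tangent} and \eqref{eq:ten} show that $\Delta_x(L)$ is not a polytope.

In the second case some member of $|kC|$ contains $E_{10}$, so $\varphi(\varepsilon)=0$ for small $\varepsilon>0$. By \eqref{eq:ten}, the body of such a flag differs from $\Delta_x(L)$. Given eight points on a smooth cubic, infinitely many choices of the ninth make $\cO_C(C)$ torsion. These configurations are thus Zariski dense in $(\PP^2)^{10}$. The image under \eqref{eq:dominant} of any nonempty open set of flags contains a nonempty open set, so the corresponding flags are dense as well.
\smallskip

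(3) Put $n=k(k+1)$ and $r=\binom{k+1}2\geq10$. Take $x$ to be the origin of the chart of $k\times(k+1)$ matrices. The sections of $mL$ are spanned by the products of $m$ minors, of sizes between $0$ and $k$. In particular $\nu_1\leq k$ on $\Delta_x(L)$. Let $\Sigma\subset E$ be the variety defined by the maximal minors. It is reduced and irreducible, of codimension $2$ and degree $r$.

Restricting to the plane $Y_{n-2}$ gives a matrix $M(z)$ of linear forms in three variables. By Bertini's theorem, its maximal minors cut out $r$ reduced points $p_i$. The ideal of $r$ general points of the plane is generated by the maximal minors of a $k\times(k+1)$ matrix of linear forms, by the Hilbert--Burch theorem; see \cite[Chapter 3]{Eis05}. So, as in \eqref{eq:dominant}, the $p_i$ are very general when the flag is. Let $S$ be their blow-up and put $D=kH-\sum_iE_i$. We claim that
\begin{equation}\label{eq:grass}
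\Delta_x(L)\cap\{\nu_1=k,\ \nu_2=\ldots=\nu_{n-2}=0\}=\Delta_{Z_\bullet}(D).
\end{equation}

The maximal minors of $M(z)$ span a basepoint free subsystem of $|D|$, and $D^2=\binom k2>0$. So $D$ is big. A product of $m$ minors of total degree $\nu_1$ has at least $\nu_1-m(k-1)$ factors of maximal size, and hence at least that multiplicity along $\Sigma$. Proposition \ref{prop:upper} with all $c_i=k-1$ gives ``$\subseteq$''.

The morphism $S\to\PP^k$ defined by the maximal minors sends a general $z$ to the kernel of $M(z)$. It is generically finite because $D^2>0$. For a fixed vector $y$ the equations $M(z)y=0$ are linear in $z$, so the morphism is birational onto its image. The section ring of $D$ is therefore finite over the subalgebra $B$ generated by these minors, and has the same fraction field. Let $h\neq0$ be a homogeneous element of the conductor. If $g$ is a nonzero section of $mD$, then $hg^j\in B$ for all $j$. So $hg^j$ is the restriction of a homogeneous section of $m_jL$ of degree $km_j$, where $m_j=\deg h+jm$. As $j\to\infty$, the normalized valuations of these sections converge to $(k,0,\ldots,0,\nu_{Z_\bullet}(g)/m)$. This proves \eqref{eq:grass}.

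By Lemma \ref{lem:truncated}, the face \eqref{eq:grass} is the trapezoid with vertices $(0,0)$, $(0,k)$, $(k-\sqrt r,\sqrt r)$ and $(k-\sqrt r,0)$.
\end{proof}

\section{Questions and open problems}

\begin{problem}
Compute the entire body $\Delta_x(\cO(1,\ldots,1))$ on $(\PP^2)^r$.
\end{problem}

Allowing one more coordinate to be nonzero in Theorem \ref{thm:main} replaces the $r$ points of the plane by $r$ very general lines in $\PP^3$. The larger faces involve arrangements of codimension two subspaces in $\PP^4$, $\PP^5$, and so on. The body should thus organize a whole sequence of problems of Nagata type.

\begin{problem}
Determine the rational homogeneous varieties on which every generic iNObody of an ample line bundle is a rational polytope.
\end{problem}

Theorem \ref{thm:homogeneous} excludes $(\PP^2)^{10}$ and $\Gr(4,9)$. It is natural to look next at $\Gr(2,N)$, where the relevant linear sections are rational normal scrolls, and at products with few factors.

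\begin{problem}
Is there an ample line bundle on a smooth toric fourfold whose generic iNObody at a fixed point is not a polytope?
\end{problem}

The line bundle in Theorem \ref{thm:toric}(2) is pulled back from an ample one on a toric variety that we only know to be smooth near $x$. A small perturbation can move the family of classes on $S$ away from the curve $C$, and then Lemma \ref{lem:tangent} no longer applies. Our smallest example that is both smooth and ample is $(\PP^2)^{10}$.

\begin{thebibliography}{CLTU23}

\bibitem[CLTU23]{CLTU23}
A.-M. Castravet, A. Laface, J. Tevelev, and L. Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. \textbf{800} (2023), 1--44.

\bibitem[CH03]{CH03}
A. Conca and J. Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

\bibitem[Eis05]{Eis05}
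D. Eisenbud, \emph{The geometry of syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem[FL25a]{FL25}
M. Fulger and V. Lozovanu, \emph{Infinitesimal Newton--Okounkov bodies on products of curves}, arXiv preprint, March 2025.

\bibitem[FL25b]{FL25gen}
M. Fulger and V. Lozovanu, \emph{Infinitesimal successive minima, partial jets and convex geometry}, arXiv:2503.11042.

\bibitem[Ful93]{Ful93}
W. Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem[GK16]{GK16}
J. L. Gonz\'alez and K. Karu, \emph{Some non-finitely generated Cox rings}, Compos. Math. \textbf{152} (2016), 984--996.

\bibitem[GGK23]{GGK23}
J. Gonz\'alez-Anaya, J. L. Gonz\'alez, and K. Karu, \emph{Nonexistence of negative curves}, Int. Math. Res. Not. IMRN (2023).

\bibitem[Ito26]{Ito26}
A. Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

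\bibitem[KK12]{KK12}
K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem[KL17]{KL17}
A. K\"uronya and V. Lozovanu, \emph{Infinitesimal Newton--Okounkov bodies and jet separation}, Duke Math. J. \textbf{166} (2017), 1349--1376.

\bibitem[KLM12]{KLM12}
A. K\"uronya, V. Lozovanu, and C. Maclean, \emph{Convex bodies appearing as Okounkov bodies of divisors}, Adv. Math. \textbf{229} (2012), 2622--2639.

\bibitem[LM09]{LM09}
R. Lazarsfeld and M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[Les14]{Les14}
J. Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[Lu26]{Lu26}
Y. Lu, \emph{Minkowski decompositions for generic infinitesimal Newton--Okounkov bodies of arbitrary-degree external tensor products on products of curves}, arXiv:2609.17469.

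\bibitem[OAI26a]{OAI26a}
OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[OAI26b]{OAI26b}
OpenAI, \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[Rol26]{Rol26}
S. Rollenske, \emph{Transforming local positivity: from minimal valuations to irrational Seshadri constants}, arXiv:2611.18289.

\bibitem[Sch14]{Sch14}
R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
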